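\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof that coordinate Hit-and-Run mixes in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Narayanan and Srivastava that
  coordinate Hit-and-Run mixes in polynomial time from a warm start. For a
  convex body lying between the cubes $[-1,1]^n$ and $[-R,R]^n$, and an
  $M$-warm start, we show that $128\,n^4R^2M^3/\epsilon^4$ steps bring the
  walk within total variation distance $\epsilon$ of uniform. The original
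  bound was $\tilde O(n^7R^4M^4/\epsilon^4)$. The proof averages the density
  of the walk over small cubes. The only geometric result it quotes is the
  Brunn--Minkowski inequality.
\end{abstract}

\section{Introduction}

\subsection{Background}

Random walks have been the main tool for sampling from convex bodies since the
work of Dyer, Frieze and Kannan~\cite{DFK91}. One of the easiest to implement is
\emph{coordinate Hit-and-Run} (CHR), which repeatedly picks a random
axis-parallel chord through the current point and moves to a uniform point of
that chord. For the version that allows all directions, Lov\'asz~\cite{L99}
proved rapid mixing in 1999. The question for CHR was settled only in 2020,
independently by Narayanan and Srivastava~\cite{NS} and by Laddha and
Vempala~\cite{LV}. Both proofs bound the $s$-conductance of Lov\'asz and
Simonovits~\cite{LS93}. The first compares CHR with many steps of an auxiliary
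Gaussian walk. The second tiles the body by cubes to obtain an isoperimetric
inequality for coordinate moves.

Later work has strengthened these results. Narayanan, Rajaraman and
Srivastava~\cite{NRS} used Whitney decompositions to prove mixing from a cold
start. Fernandez~\cite{F26} improved the isoperimetric inequality for coordinate
moves by discretizing optimal transport maps. Kook and Vempala~\cite{KV26} found
a proof by duality that avoids conductance. For a body containing a Euclidean
unit ball, it gives a spectral gap of $\Omega(1/(n^3C_{\mathrm{PI}}))$, where
$C_{\mathrm{PI}}$ is the Poincar\'e constant of the body.

\subsection{Our contribution}

We give an elementary proof of the main theorem of~\cite{NS}. Write
$B_\infty=[-1,1]^n$, and let $\pi_K$ be the uniform distribution on $K$. A
probability distribution is \emph{$M$-warm} if it has a density with respect to
$\pi_K$ that is at most $M$. Total variation distance is denoted by $d_{TV}$.

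\begin{theorem}\label{thm:intro}
  Let $K\subset\R^n$ be a convex body with
  $B_\infty\subseteq K\subseteq R B_\infty$. From any $M$-warm start, the law
  $\mu_k$ of CHR on $K$ after $k$ steps satisfies
  $d_{TV}(\mu_k,\pi_K)\le\epsilon$ for all $k\ge Cn^4R^2M^3/\epsilon^4$, where
  $C$ is an absolute constant.
\end{theorem}

The hypotheses are those of~\cite[Theorems 1.1 and 6.1]{NS}, where the number of
steps is of order $n^7R^4M^4\epsilon^{-4}\ln^6 n\,\ln(2M/\epsilon)$.
Theorem~\ref{thm:intro} therefore contains that result, with smaller powers of
$n$, $R$ and $M$ and no logarithmic factors. Theorem~\ref{thm:main} below gives
$C=128$.

What is new here is the proof. The bound of Kook and Vempala is stronger than
ours: since $C_{\mathrm{PI}}=O(nR^2)$ in our setting, it gives mixing in
$O(n^4R^2\ln(2M/\epsilon))$ steps.

\subsection{Technical overview and discussion}

Let $f$ be the density of the walk after many steps. A step of CHR is an average
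of $n$ orthogonal projections, and this alone forces $f$ to be close in $L^1$,
for each $i$, to a function that does not depend on $x_i$
(Lemma~\ref{lem:decay}). The task is to deduce that $f$ is close to a constant.

To do so, we discard a thin boundary layer of $K$ and let $g(x)$ be the average
of $f$ over a small cube centered at $x$. Every point of the cube is reached
from its center by one move in each coordinate direction, so $g$ is close to
$f$. The derivative $\partial_i g$ compares $f$ on two opposite faces of the
cube. These are one coordinate move apart, so $\nabla g$ is small. A function
with small gradient on a convex body is close to a constant
(Proposition~\ref{prop:poincare}), and the theorem follows.

The last step is a classical Poincar\'e inequality, which we prove in a few
lines. The proofs in~\cite{NS,LV,KV26} also use an inequality of this kind, and
the saving lies in how it is connected to the walk. In~\cite{NS} the connection
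requires the auxiliary walk, an overlap estimate for its iterates, and the
theory of $s$-conductance. In~\cite{KV26} it requires a dual formulation in
Sobolev spaces, a theorem from PDE that bounds the Babu\v{s}ka--Aziz constant by
a boundary-weighted Poincar\'e constant, and a further argument bounding that
constant by $C_{\mathrm{PI}}$. Here it requires the triangle inequality and the
fundamental theorem of calculus (Section~\ref{sec:cubes}).

Several of the ideas come from elsewhere. A boundary layer is discarded in
both~\cite{NS} and~\cite{LV}, and our argument can be viewed as a functional
counterpart of the cube tiling in~\cite{LV}. Paths that change one coordinate at
a time are central to~\cite{F26}. The description of the walk by projections is
standard, and is also used in~\cite{KV26}. The function $g$ is the Steklov
average familiar from approximation theory. Andrieu and Power~\cite{AP26} use
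smoothing to transfer $L^2$ Poincar\'e inequalities to Markov chains, under the
hypothesis that the smoothing kernel can be compared with the chain. Finally,
bounding the discarded part by the supremum of $f$ is the mechanism of weak
Poincar\'e inequalities~\cite{RW01}.

\section{Preliminaries}

\paragraph{Notation.} Convex bodies are compact and have non-empty interior. We
fix a convex body $K$ with $B_\infty\subseteq K\subseteq RB_\infty$ and write
$\pi=\pi_K$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are norms of vectors
in $\R^n$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\pi)$.

\subsection{The coordinate Hit-and-Run walk}

From $x\in K$, the walk picks $i\in\{1,\dots,n\}$ uniformly and moves to a
uniform point of the chord $K\cap(x+\R e_i)$. Let $P_if(x)$ be the average of
$f$ over this chord, so that $P_if$ is constant along each such chord. By
Fubini's theorem, $P_i$ is the conditional expectation under $\pi$ given all
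coordinates but the $i$th. It is therefore a contraction on $L^1(\pi)$ and an
orthogonal projection on $L^2(\pi)$.

The transition operator of the walk is $P=\frac1n\sum_i P_i$. It is
self-adjoint, with spectrum in $[0,1]$. By self-adjointness, if $\mu_0$ has
density $f_0\le M$ with respect to $\pi$, then $\mu_k$ has density $f_k=P^kf_0$.
As $P$ is an averaging operator, $0\le f_k\le M$.

We measure how much a function varies along axis-parallel chords by
\[
  D_i(f)=\int_K|f-P_if|\,d\pi,\qquad D(f)=\sum_{i=1}^n D_i(f).
\]

\subsection{Isoperimetry}

\begin{theorem}[Brunn--Minkowski inequality; see~\cite{G02}]\label{thm:bm}
  For compact sets $A,B\subset\R^n$ and $0<t<1$,
  \[
    \vol\bigl((1-t)A+tB\bigr)\ge\vol(A)^{1-t}\vol(B)^t.
  \]
\end{theorem}

The next proposition is known: up to the constant, it is the functional form of
the isoperimetric inequality of~\cite{LS93} for the $\ell_\infty$ norm. We
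derive it from Theorem~\ref{thm:bm} by the method of Bobkov~\cite{B99}.

\begin{proposition}\label{prop:poincare}
  Let $X,Y$ be independent uniform points of a convex body
  $L\subseteq RB_\infty$. For every smooth $g:\R^n\to\R$,
  \[
    \E|g(X)-g(Y)|\le 4R\;\E\|\nabla g(X)\|_1 .
  \]
\end{proposition}

\begin{proof}
  Let $0<t<1$. If $x,y\in L$ and $z=(1-t)x+ty$, then $z\in L$ and
  $\|x-z\|_\infty\le2Rt$. By Taylor's theorem, there is $b\ge0$, independent of
  $x,y,t$, such that
  \[
    g(x)\le g_t(z):=g(z)+2Rt\,\|\nabla g(z)\|_1+bt^2 .
  \]
  For $a\in\R$, put $A=\{x\in L: g(x)\ge a\}$ and $p=\Prob[X\in A]$. Then
  $g_t\ge a$ on $(1-t)A+tL$, so Theorem~\ref{thm:bm} gives
  \[
    \Prob[g_t(X)\ge a]\ge p^{1-t}\ge p+tp(1-p).
  \]
  The second inequality holds because $p^{-t}\ge1-t\ln p\ge1+t(1-p)$ for $p>0$.
  Subtracting $p$ and using $g_t\ge g$, we get
  \[
    \Prob[g(X)<a\le g_t(X)]\ge tp(1-p)=t\,\Prob[g(Y)<a\le g(X)].
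  \]
  Integrating over $a\in\R$, and using the symmetry between $X$ and $Y$, yields
  \[
    2Rt\;\E\|\nabla g(X)\|_1+bt^2\ge\frac t2\,\E|g(X)-g(Y)| .
  \]
  Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Volume of the robust interior}

From now on, $0<\delta<1$ and $L=(1-\delta)K$. Since $K$ is convex and contains
$B_\infty$,
\begin{equation}\label{eq:interior}
  L+\delta B_\infty\subseteq(1-\delta)K+\delta K=K,
  \qquad\text{and}\qquad
  \pi(L)=(1-\delta)^n\ge1-n\delta .
\end{equation}

\section{Averaging over small cubes}\label{sec:cubes}

This section shows that a function $f$ with small $D(f)$ is nearly constant on
$L$. We begin with the effect of a single coordinate move.

\begin{observation}\label{obs:move}
  Let $f\in L^1(\pi)$, and let $u,v\in\delta B_\infty$ agree outside the $i$th
  coordinate. Then
  \[
    \int_L|f(x+u)-f(x+v)|\,d\pi(x)\le2D_i(f).
  \]
\end{observation}

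\begin{proof}
  For $x\in L$, the points $x+u$ and $x+v$ lie in $K$ by~\eqref{eq:interior},
  and $P_if$ takes the same value at both. So the integrand is at most
  $r(x+u)+r(x+v)$, where $r=|f-P_if|$. These two terms integrate to
  $\int_{L+u}r\,d\pi$ and $\int_{L+v}r\,d\pi$, each of which is at most
  $D_i(f)$.
\end{proof}

\begin{lemma}\label{lem:cubes}
  For every $f\in L^1(\pi)$,
  \[
    \int_L\int_L|f(x)-f(y)|\,d\pi(x)\,d\pi(y)\le\frac{8R}{\delta}\,D(f).
  \]
\end{lemma}

\begin{proof}
  Both sides are continuous in $f\in L^1(\pi)$, so we may assume that $f$ is the
  restriction of a smooth function on $\R^n$. Let $U$ be uniform on
  $\delta B_\infty$, and define the smooth function
  \[
    g(x)=\E f(x+U).
  \]

  We can pass from $0$ to any $u\in\delta B_\infty$ through the points
  $(u_1,\dots,u_i,0,\dots,0)$, all of which lie in $\delta B_\infty$. Applying
  Observation~\ref{obs:move} to each of these $n$ moves gives
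  $\int_L|f(x)-f(x+u)|\,d\pi(x)\le2D(f)$. Averaging over $u$,
  \begin{equation}\label{eq:close}
    \int_L|f-g|\,d\pi\le2D(f).
  \end{equation}

  Next, fix $i$, and let $U^{\pm}$ be $U$ with its $i$th coordinate replaced by
  $\pm\delta$. The fundamental theorem of calculus in the variable $U_i$ gives
  \[
    \partial_ig(x)=\E\,\partial_if(x+U)
    =\frac1{2\delta}\,\E\bigl[f(x+U^+)-f(x+U^-)\bigr].
  \]
  By Observation~\ref{obs:move} again,
  $\int_L|\partial_ig|\,d\pi\le D_i(f)/\delta$. Summing over $i$,
  \begin{equation}\label{eq:gradient}
    \int_L\|\nabla g\|_1\,d\pi\le\frac{D(f)}{\delta}.
  \end{equation}

  The triangle inequality, Proposition~\ref{prop:poincare} and $\pi(L)\le1$ now
  give
  \[
    \int_L\int_L|f(x)-f(y)|\,d\pi(x)\,d\pi(y)
    \le2\int_L|f-g|\,d\pi+4R\int_L\|\nabla g\|_1\,d\pi .
  \]
  By~\eqref{eq:close} and~\eqref{eq:gradient}, the right side is at most
  $(4+4R/\delta)D(f)$. Since $R/\delta\ge1$, the lemma follows.
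\end{proof}

\section{Mixing time of coordinate Hit-and-Run}

It remains to check that running the walk makes $D$ small.

\begin{lemma}\label{lem:decay}
  If $\mu_0$ is $M$-warm, then $D(f_k)\le n\sqrt{M/(2k)}$ for every $k\ge1$.
\end{lemma}

\begin{proof}
  By the Cauchy--Schwarz inequality, and because each $I-P_i$ is an orthogonal
  projection,
  \[
    D(f_k)^2\le n\sum_{i=1}^n\int_K(f_k-P_if_k)^2\,d\pi
    =n^2\langle f_k,(I-P)f_k\rangle
    =n^2\langle f_0,P^{2k}(I-P)f_0\rangle .
  \]
  For $\lambda\in[0,1]$ we have
  $2k\lambda^{2k}(1-\lambda)\le\sum_{j=0}^{2k-1}\lambda^j(1-\lambda)\le1$. As
  $P$ is self-adjoint with spectrum in $[0,1]$, the operator $P^{2k}(I-P)$ has
  norm at most $1/(2k)$. Finally,
  $\langle f_0,f_0\rangle\le M\int_Kf_0\,d\pi=M$.
\end{proof}

The two lemmas together give Theorem~\ref{thm:intro}, in the following explicit
form.

\begin{theorem}\label{thm:main}
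  Let $K\subset\R^n$ be a convex body with
  $B_\infty\subseteq K\subseteq RB_\infty$, let $\mu_0$ be $M$-warm, and let
  $0<\epsilon<1$. Then the law $\mu_k$ of CHR after $k$ steps from $\mu_0$
  satisfies
  \[
    d_{TV}(\mu_k,\pi_K)\le\epsilon
    \qquad\text{for all}\qquad
    k\ge\frac{128\,n^4R^2M^3}{\epsilon^4}.
  \]
\end{theorem}

\begin{proof}
  Take $\delta=\epsilon/(2nM)$. Since $\int_Kf_k\,d\pi=1$,
  \[
    d_{TV}(\mu_k,\pi)=\frac12\int_K|f_k-1|\,d\pi
    \le\frac12\int_K\int_K|f_k(x)-f_k(y)|\,d\pi(x)\,d\pi(y).
  \]
  The last integrand is at most $M$, and by~\eqref{eq:interior} the complement
  of $L\times L$ has $\pi\otimes\pi$-measure at most $2n\delta$. On $L\times L$
  we use Lemma~\ref{lem:cubes}, followed by Lemma~\ref{lem:decay}. This gives
  \[
    d_{TV}(\mu_k,\pi)\le n\delta M+\frac{4R}{\delta}\,D(f_k)
    \le\frac\epsilon2+\frac{8n^2RM}{\epsilon}\sqrt{\frac M{2k}} .
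  \]
  The last term is at most $\epsilon/2$ when $k\ge128\,n^4R^2M^3/\epsilon^4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP26}
C.~Andrieu and S.~Power,
\emph{A direct approach to transferring Poincar\'e inequalities from diffusions
to Markov chains}, arXiv:2612.42881 (2026).

\bibitem{B99}
S.~G. Bobkov,
\emph{Isoperimetric and analytic inequalities for log-concave probability
measures}, Ann. Probab. \textbf{27} (1999), 1903--1921.

\bibitem{DFK91}
M.~Dyer, A.~Frieze and R.~Kannan,
\emph{A random polynomial-time algorithm for approximating the volume of convex
bodies}, J. ACM \textbf{38} (1991), 1--17.

\bibitem{F26}
M.~Fernandez~V,
\emph{Improved $\ell_0$-isoperimetry for convex bodies via mass transport},
arXiv:2608.27854 (2026).

\bibitem{G02}
R.~J. Gardner,
\emph{The Brunn--Minkowski inequality},
Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{KV26}
Y.~Kook and S.~S. Vempala,
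\emph{Spectral gaps of Hit-and-Run and Coordinate Hit-and-Run},
arXiv:2608.16878 (2026).

\bibitem{LV}
A.~Laddha and S.~S. Vempala,
\emph{Convergence of Gibbs sampling: Coordinate Hit-and-Run mixes fast},
arXiv:2009.11338 (2020).

\bibitem{L99}
L.~Lov\'asz,
\emph{Hit-and-run mixes fast}, Math. Program. \textbf{86} (1999), 443--461.

\bibitem{LS93}
L.~Lov\'asz and M.~Simonovits,
\emph{Random walks in a convex body and an improved volume algorithm},
Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem{NRS}
H.~Narayanan, A.~Rajaraman and P.~Srivastava,
\emph{Sampling from convex sets with a cold start using multiscale
decompositions}, arXiv:2211.04439 (2022).

\bibitem{NS}
H.~Narayanan and P.~Srivastava,
\emph{On the mixing time of coordinate Hit-and-Run}, arXiv:2009.14004 (2020).

\bibitem{RW01}
M.~R\"ockner and F.-Y. Wang,
\emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov
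semigroups}, J. Funct. Anal. \textbf{185} (2001), 564--603.

\end{thebibliography}

\end{document}
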